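# Blockers and the complexity of Maltsev conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the blockers and essential relations of Barto and Kazda to settle two problems about recognizing term conditions in finite algebras.

First, we give a fixed strong linear Maltsev condition that is EXPTIME-complete to test on *idempotent* algebras. This disproves the conjecture that all such conditions can be tested in polynomial time.

Second, for *arbitrary* finite algebras, every nontrivial idempotent Maltsev condition with a nontrivial finite model is EXPTIME-hard. Testing for a Maltsev, majority, near unanimity or cube term is EXPTIME-complete, and so is testing primality.

## 1. Introduction

Algebras are finite and are given by their operation tables. Reductions are polynomial-time many-one, and $[n]=\{1,\dots,n\}$.

A *strong Maltsev condition* is a finite set of identities. An algebra satisfies it if its symbols can be interpreted as term operations that make the identities true. A *Maltsev condition* is a countable disjunction of strong ones. It is

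- *linear* if no operation symbols are nested;
- *idempotent* if the identities imply $t(x,\dots,x)\approx x$ for each symbol $t$;
- *trivial* if it can be satisfied by projections on a set with at least two elements.

An algebra with at least two elements is *primal* if every operation of positive arity on its universe is a term operation.

### 1.1 Previous results

**Idempotent inputs.** Polynomial-time tests are known for:

- Maltsev terms, majority terms, and congruence distributivity and modularity (Freese and Valeriote [6]);
- near unanimity (NU) and edge terms of fixed arity (Horowitz [7]);
- path conditions (Kazda and Valeriote [10]);
- cube terms (Kazda and Zhuk [11]);
- cyclic loop conditions (Kazda and Kompatscher [8]).

The usual local-to-global method fails for minority terms [9] and symmetric terms [8], but these failures gave no hardness result. Testing for a semilattice term is EXPTIME-complete (Freese, Nation and Valeriote [5]), but that condition is not linear. This left the following problem, for which a positive answer has been conjectured (see [5, 9, 10]).

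> **Problem 1.** Can every fixed strong linear Maltsev condition be tested in polynomial time on idempotent algebras?

**Arbitrary inputs.** Freese and Valeriote [6] proved EXPTIME-completeness for congruence distributivity, congruence modularity, Taylor terms and several other conditions. Horowitz [7] extended their method. These reductions do not reach conditions that imply a cube term.

Maróti [13] proved that the existence of an NU term is decidable, and the work of Kazda and Zhuk [11] places the cube term and NU problems in EXPTIME. The Maltsev and majority cases of the next problem go back to [6].

> **Problem 2.** What is the complexity of testing an arbitrary finite algebra for a Maltsev, majority, NU or cube term?

To my knowledge both problems were open, as was the complexity of primality. This account of the literature is from memory. The published results needed in the proofs are stated in §1.4.

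### 1.2 New results

**Theorem A.** It is EXPTIME-complete to decide whether a finite idempotent algebra has a term $t$ satisfying
$$t(x,y,z)\approx t(x,z,y),\qquad t(x,y,y)\approx t(y,x,y). \tag{$\Sigma$}$$
This holds even for algebras with three basic operations, of arities 2, 3 and 4.

**Theorem B.** Fix a language $\Lambda\in\mathrm{EXPTIME}$ and an integer $d\ge2$. From a word $w$ one can construct in polynomial time an algebra $\mathbf A$, with one binary and one unary operation and of size $d^j$ for some $j\geq1$, such that:

1. if $w\in\Lambda$, then $\mathbf A$ is primal;
2. if $w\notin\Lambda$, then every idempotent polynomial operation of $\mathbf A$ is a projection.

**Theorem C.**

1. Let $\mathcal M$ be a nontrivial idempotent Maltsev condition that holds in some finite algebra with at least two elements. Testing $\mathcal M$ is EXPTIME-hard, even for algebras with a single binary operation. If $\mathcal M$ is strong, the problem is EXPTIME-complete.
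2. Testing for each of the following is EXPTIME-complete, even for a single binary operation: a Maltsev term, a majority term, a minority term, a Pixley term, an NU term of any fixed arity $\ge3$, an NU term of some arity, a cube term.
3. Testing primality is EXPTIME-complete, even for one binary and one unary operation.

The hypotheses of C(1) are necessary. For any other idempotent Maltsev condition, the answer is either always "yes", or "yes" exactly when $|A|=1$.

Since $\mathrm P\ne\mathrm{EXPTIME}$, the negative answer to Problem 1 is unconditional.

### 1.3 The idea taken from Barto and Kazda

Let $B$ be a subuniverse of $\mathbf A$. Barto and Kazda [1] call a subpower $R\le\mathbf A^n$ *$B$-essential* if it misses $B^n$, although every projection omitting one coordinate meets $B^{n-1}$. Such relations certify that certain terms do not exist.

Their basic examples come from *$B$-blockers*. These are pairs $\emptyset\ne C\subseteq D\le\mathbf A$ such that $B$ meets $D$ but not $C$, and each basic operation on $D$ has a position where an argument from $C$ forces the value into $C$. They refine the cube term blockers of [12]. For a $B$-blocker, the *blocker relation*
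$$D^n\setminus(D\setminus C)^n$$
is invariant and $B$-essential.

Barto and Kazda prove hardness by encoding 3-SAT in the choice of a blocker. A blocker is a short certificate, so that encoding stops at NP. We keep the blocker fixed and enlarge its relation by a possibly exponential set of tuples generated by a computation. If the computation rejects, the enlarged relation is invariant and excludes the desired term. If it accepts, the computation itself builds the term.

Several other ingredients have precedents. The use of a "gate" operation that works only when supplied with a hard-to-generate argument comes from [6]. Lemma 1 is a variant of the hardness of clone membership, due to H. Friedman and to Bergman, Juedes and Slutzki [2]. Arithmetic modulo 4 also appears in the local-to-global counterexample of [9]. Using automorphisms to obstruct symmetric terms is standard.

### 1.4 Published results used

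**(F1)** Every language in EXPTIME is accepted by an alternating Turing machine in polynomial space [4].

**(F2)** For $k\ge2$, the set $\{0,\dots,k-1\}$ with the operation $\max(x,y)+1 \bmod k$ is a primal algebra (Post, Webb [15]).

**(F3)** The existence of a cube term [11] and congruence distributivity of the generated variety [6] are decidable in EXPTIME. A finite algebra has an NU term if and only if it has both properties [3].

Fact (F3) is used only for two upper bounds in C(2).

## 2. Locks

Let $Q$ be a finite set with three distinct elements $e,\top,p$ and partial binary operations $\circ_1,\dots,\circ_n$, where $n\ge2$. For $q,r\in Q^n$ put
$$q\circ r=(q_1\circ_1r_1,\dots,q_n\circ_nr_n),$$
provided all $n$ products are defined. Let $L$ be the least subset of $Q^n$ that contains $(e,\dots,e)$ and is closed under $\circ$.

We call these data a *lock* if:

- **(L1)** $p$ is neither a factor nor the value of any defined product;
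- **(L2)** any tuple of $L$ with a coordinate $\top$ equals $(\top,\dots,\top)$.

The lock is *open* if $(\top,\dots,\top)\in L$, and *shut* otherwise.

**Lemma 1.** For every $\Lambda\in\mathrm{EXPTIME}$, one can construct from a word $w$, in polynomial time, a lock that is open if and only if $w\in\Lambda$.

*Proof.* By (F1), take a one-tape alternating machine for $\Lambda$ that uses $n\ge2$ cells on input $w$, with $n$ polynomial in $|w|$. We make two standard normalizations. Each nonhalting state and scanned symbol determine two moves, numbered 1 and 2, which may coincide. The machine cleans its tape before accepting, so that it accepts in one specified configuration $a$.

Let $W$ be the least set of configurations on $n$ cells that contains

- the configuration $a$,
- every existential configuration with a successor in $W$, and
- every universal configuration whose two successors exist and lie in $W$.

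Then $w\in\Lambda$ if and only if the initial configuration $z$ lies in $W$.

*Step 1: generating $W$ coordinatewise.* Let $S$ be the set of triples (state, head position, tape symbol). Identify the configuration having state $q$, head position $h$ and tape $\gamma_1\dots\gamma_n$ with $((q,h,\gamma_i))_{i\in[n]}\in S^n$.

Let $\theta=(q,h,\gamma)\in S$ with $q$ nonhalting. Suppose move $j$ from $\theta$ writes $\gamma'$, enters state $q'$ and moves the head to $h'$. Define partial maps on $S$ by
$$U_i^{\theta,j}(q',h',\delta)=(q,h,\delta)\quad(i\ne h,\ \delta\text{ any symbol}),\qquad U_h^{\theta,j}(q',h',\gamma')=(q,h,\gamma).$$
They are undefined elsewhere, and nowhere defined if $h'\notin[n]$.

Apply these maps coordinatewise to a configuration $y$. They are all defined exactly when $y$ is the $j$-th successor of a configuration with state $q$, head position $h$ and scanned symbol $\gamma$. In that case they return this predecessor.

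A *rule* is an $n$-tuple of partial binary operations on $S$. We take the following rules.

- For existential $\theta$ and $j\in\{1,2\}$, take $r_i(x,y)=U_i^{\theta,j}(x)$.
- For universal $\theta$, take $r_i(x,y)=U_i^{\theta,1}(x)$, defined only when $U_i^{\theta,1}(x)$ and $U_i^{\theta,2}(y)$ are defined and equal.

List the rules as $r^1,\dots,r^M$. By construction, $W$ is the closure of $\{a\}$ under their coordinatewise application.

*Step 2: merging the rules.* Put
$$Q=\{e_0,\dots,e_M\}\sqcup S\sqcup([M]\times S)\sqcup\{\top,p\},\qquad e=e_0.$$
Define only the following products, where $x,y\in S$:
$$\begin{aligned}
e_j\circ_i e_0&=e_{j+1} &&(0\le j<M),\\
e_M\circ_i e_0&=a_i,\\
e_j\circ_i x&=(j,x) &&(1\le j\le M),\\
(j,x)\circ_i y&=r^j_i(x,y) &&\text{(when the right side is defined)},\\
z_i\circ_i z_i&=\top .
\end{aligned}$$

Then $L$ consists exactly of

- the tuples $(e_j,\dots,e_j)$,
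- the members of $W$,
- the tuples $((j,x_1),\dots,(j,x_n))$ with $j\in[M]$ and $x\in W$, and
- the tuple $(\top,\dots,\top)$, if $z\in W$.

Indeed, each listed tuple is generated, and the list is closed under $\circ$. So (L1) and (L2) hold, and the lock is open exactly when $z\in W$. All the tables can be written in polynomial time. ∎

We will also use a standard upper bound.

**Lemma 2.** Every fixed strong Maltsev condition, and primality, can be tested in EXPTIME.

*Proof.* Assume $|A|\ge2$. For fixed $r$ there are at most $|A|^{|A|^r}$ term operations of arity $r$. They can be listed in exponential time by closing the projections under the basic operations. For a strong condition, try all interpretations of its symbols. By (F2), an algebra is primal if and only if all binary operations are term operations. ∎

## 3. Idempotent algebras: proof of Theorem A

Fix a lock. We construct an idempotent algebra that satisfies $(\Sigma)$ if and only if the lock is open. Its universe is
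$$A=[n]\times\mathbb Z_4\times\bigl(Q\sqcup\{\bot,+,-\}\bigr).$$
The three components of $x\in A$ are its *sort* $\iota(x)$, its *level* $\alpha(x)$ and its *label* $\ell(x)$. Write $x[\lambda]$ for $x$ with its label replaced by $\lambda$.

An element is *signed* if its label is $+$ or $-$. Let $\tau$ be the involution of $A$ that exchanges the labels $+$ and $-$. Its fixed points are exactly the unsigned elements.

### 3.1 An operation satisfying $(\Sigma)$

Give each unsigned element the weight $\omega(x)=0$. Representing levels by $a\in\{0,1,2,3\}$, give signed elements the integer weights
$$\omega(i,a,\pm)=\pm(8i+2a+1).$$
Signed elements have distinct odd weights, and $\omega(\tau x)=-\omega(x)$.

Define a ternary operation $f$ as follows. Put $f(x,x,x)=x$. If $x,y,z$ are not all equal, then $f(x,y,z)$ has

- sort $\max(\iota(x),\iota(y),\iota(z))$;
- level $-(\alpha(x)+\alpha(y)+\alpha(z))$;
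- label equal to the sign of $\omega(x)+\omega(y)+\omega(z)$ if this sum is nonzero, otherwise the sign of $\omega(x)$ if that is nonzero, and otherwise $\bot$.

The formulas for the sort and the level also hold when $x=y=z$, since $-3=1$ in $\mathbb Z_4$.

**Lemma 3.**

1. The operation $f$ commutes with $\tau$ and satisfies $(\Sigma)$.
2. If $f(x,y,z)$ is unsigned, then $x$ is unsigned and one of the following holds:
   - **(U)** $y$ and $z$ are both unsigned;
   - **(S)** $y$ is signed and $z=\tau y$.
3. If the label of $f(x,y,z)$ lies in $Q$, then $x=y=z$.

*Proof.* (1) The map $\tau$ preserves sorts and levels and negates weights, so it commutes with $f$. The definition of $f$ is symmetric in $y$ and $z$.

For $x\neq y$, the elements $f(x,y,y)$ and $f(y,x,y)$ have the same sort and level. If $\omega(x)+2\omega(y)\ne0$, they have the same label. Otherwise $\omega(x)$ is even, so $\omega(x)=\omega(y)=0$ and both labels are $\bot$.

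(2) An unsigned value requires $\omega(x)=0$ and $\omega(y)+\omega(z)=0$. Since signed elements have distinct nonzero weights, the second equation gives (U) or (S).

(3) This is immediate from the definition. ∎

### 3.2 The algebra

Call a pair $(x,y)$ *active* if $x$ is unsigned and $\alpha(x)\ne\alpha(y)$.

Call a triple $(x,y,z)$ *critical* if $x$ is unsigned, $y$ is signed, $z=\tau y$, and $\alpha(y)-\alpha(x)$ is odd. If $(x,y,z)$ is critical, then $(x,y)$ is active.

Let $\mathbf A=(A;s,m,g)$, where
$$s(x,y)=\begin{cases}x[e]&\text{if $(x,y)$ is active},\\ x&\text{otherwise},\end{cases}$$

$$m(x,x',y)=\begin{cases}
x[\ell(x)\circ_{\iota(x)}\ell(x')]&\text{if $(x,y)$ is active and this product is defined},\\
x[\bot]&\text{if $(x,y)$ is active and the product is undefined},\\
x&\text{if $(x,y)$ is not active},\end{cases}$$

$$g(u,x,y,z)=\begin{cases}
f(x,y,z)[\ell(y)]&\text{if $(x,y,z)$ is critical and }\ell(u)\ne\top,\\
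f(x,y,z)&\text{otherwise.}\end{cases}$$

A product involving a label outside $Q$ is undefined. Note that $f$ itself is not a basic operation.

The tables can be written in polynomial time. We record three properties.

- **$\mathbf A$ is idempotent**, because constant pairs are not active and constant triples are not critical.
- **$\tau$ is an automorphism.** Every case distinction is $\tau$-invariant, and the formula in each case commutes with $\tau$.
- **$\alpha$ is a homomorphism onto $\mathbb Z_4$**, where $s$ and $m$ act on $\mathbb Z_4$ as first projections and $g(u,x,y,z)=-(x+y+z)$.

### 3.3 Open locks

**Lemma 4.** If the lock is open, then $f$ is a term operation of $\mathbf A$.

*Proof.* We claim that each $q\in L$ has a binary term $h_q$ with
$$h_q(x,y)=x[q_{\iota(x)}]\quad\text{for every active pair }(x,y).$$
For $q=(e,\dots,e)$, take $s(x,y)$. For a product $q\circ r$, take $m(h_q(x,y),h_r(x,y),y)$. This works because $(x[q_{\iota(x)}],y)$ is again active. The claim follows by induction.

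Let $h$ be the term for $(\top,\dots,\top)$. On every critical triple $(x,y,z)$, the element $h(x,y)$ has label $\top$. Hence
$$g(h(x,y),x,y,z)=f(x,y,z)$$
for all $x,y,z\in A$. ∎

### 3.4 Shut locks

Let $D$ be the set of elements of level 2. Let $C$ consist of its signed elements and $B$ of its unsigned elements. Then $(C,D)$ is a $B$-blocker: in each basic operation, a signed argument $x$ forces a signed value.

Define $X,Y,Z\in A^n$ by
$$X_i=(i,0,\bot),\qquad Y_i=(i,1,+),\qquad Z_i=(i,1,-).$$

**Lemma 5.** If a term $t$ satisfies $(\Sigma)$ in $\mathbf A$, then $t(X,Y,Z)\in B^n$.

*Proof.* Since $\tau$ is an automorphism,
$$\tau\, t(X,Y,Z)=t(X,Z,Y)=t(X,Y,Z).$$
So every coordinate of $t(X,Y,Z)$ is unsigned.

On the quotient $\mathbb Z_4$, the term $t$ acts as $ax+by+cz$ with $a+b+c=1$. The first identity of $(\Sigma)$ gives $b=c$, and the second gives $a=b$. Thus $a=b=c=3$. Every coordinate of $t(X,Y,Z)$ therefore has level $b+c=2$. ∎

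We now place $X,Y,Z$ in a $B$-essential relation. Call $x\in A^n$ *aligned* if each $x_i$ has sort $i$ and all coordinates have the same level, which we denote by $\alpha(x)$. Let $R$ be the set of aligned tuples $x$ such that:

- **(R1)** if $\alpha(x)$ is odd, then every coordinate is signed;
- **(R2)** if $\alpha(x)=2$, then at least one coordinate is signed;
- **(R3)** if all labels lie in $Q$, then $(\ell(x_1),\dots,\ell(x_n))\in L$.

At level 2, this is exactly the blocker relation $D^n\setminus(D\setminus C)^n$ restricted to aligned tuples. We have $X,Y,Z\in R$ and $R\cap B^n=\emptyset$. Conditions (R1) and (R2) also give:
$$\text{a member of $R$ with no signed coordinate has level }0. \tag{$*$}$$

**Lemma 6.** If the lock is shut, then $R$ is a subuniverse of $\mathbf A^n$.

*Proof.* All three operations send aligned tuples to aligned tuples.

**Closure under $s$ and $m$.** Let $v=s(x,y)$ or $v=m(x,x',y)$, with arguments in $R$. Then $v$ has the same level and the same signed coordinates as $x$. So (R1) and (R2) hold.

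For (R3), suppose all labels of $v$ lie in $Q$. If $\alpha(x)=\alpha(y)$, then $v=x$. Otherwise every pair $(x_i,y_i)$ is active. For $s$, the label tuple of $v$ is then $(e,\dots,e)\in L$. For $m$, it is the $\circ$-product of the label tuples of $x$ and $x'$. These two tuples lie in $Q^n$, hence in $L$ by (R3), so their product lies in $L$.

**Closure under $g$.** Let $v=g(u,x,y,z)$ with $u,x,y,z\in R$. Then
$$\alpha(v)=-(\alpha(x)+\alpha(y)+\alpha(z)).$$
The first case in the definition of $g$ gives a signed value. So whenever $v_i$ is unsigned, we have $v_i=f(x_i,y_i,z_i)$, and Lemma 3(2) applies at coordinate $i$.

*(R1).* Suppose some $v_i$ is unsigned. Then $x_i$ is unsigned, so $\alpha(x)$ is even by (R1). In case (U), both $\alpha(y)$ and $\alpha(z)$ are even by (R1). In case (S), they are equal. Either way $\alpha(v)$ is even.

*(R2).* Suppose every $v_i$ is unsigned. We show that $\alpha(v)=0$. Every $x_i$ is unsigned, so $\alpha(x)=0$ by $(*)$.

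If (U) holds at every coordinate, then $\alpha(y)=\alpha(z)=0$ by $(*)$, and we are done. Otherwise (S) holds somewhere, so $\alpha(y)=\alpha(z)$ and $\alpha(v)=-2\alpha(y)$. It remains to show that $\alpha(y)$ is even.

Suppose it is odd. By (R1), every $y_i$ is signed, so (S) holds at every coordinate. Thus every triple $(x_i,y_i,z_i)$ is critical. Since every $v_i$ is unsigned, every $u_i$ has label $\top$. Now (R3) for $u$ gives $(\top,\dots,\top)\in L$, although the lock is shut. This is a contradiction.

*(R3).* If all labels of $v$ lie in $Q$, then Lemma 3(3) gives $x_i=y_i=z_i=v_i$ for every $i$. So $v=x\in R$. ∎

**Proof of Theorem A.** If the lock is open, then $\mathbf A$ satisfies $(\Sigma)$ by Lemmas 3 and 4. If it is shut, a term satisfying $(\Sigma)$ would give $t(X,Y,Z)\in R\cap B^n=\emptyset$ by Lemmas 5 and 6. Hardness follows from Lemma 1, and membership in EXPTIME from Lemma 2. ∎

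## 4. Arbitrary algebras: proof of Theorem B

An algebra with a blocker has no cube term, so now the blocker must disappear on positive instances. We give the binary operation a blocker and let a unary operation violate it in a controlled way. The notation of Section 3 is no longer in force.

### 4.1 The algebra

Take the lock given by Lemma 1. Let $N$ be the least power of $d$ greater than $2n|Q|$, and put $k=N-n|Q|$. Then $k>n|Q|$. Set
$$C=\{0,\dots,k-1\},\qquad Q_i=\{i\}\times Q,\qquad A=C\sqcup Q_1\sqcup\dots\sqcup Q_n.$$
Thus $|A|=N$ and $[n]\subseteq C$. Choose

- an injection $\nu:A\setminus C\to C\setminus\{0\}$;
- a partition $A=A_1\sqcup\dots\sqcup A_n$ with $Q_i\subseteq A_i$ and $|A_i|\le k$;
- surjections $\lambda_i:C\to A_i$.

The partition can be found greedily, because $|Q|\le k$ and $N<2k\le nk$.

Define a binary operation by
$$\begin{aligned}
a\cdot b&=\max(a,b)+1\bmod k &&(a,b\in C), &&\text{(P1)}\\
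a\cdot b&=\nu(b) &&(a\in C,\ b\notin C), &&\text{(P2)}\\
(i,q)\cdot(i,r)&=(i,q\circ_i r) &&(q\circ_i r\text{ defined}), &&\text{(P3)}\\
(i,\top)\cdot b&=\lambda_i(b) &&(b\in C), &&\text{(P4)}
\end{aligned}$$
and let all other products be $0$. Define a unary operation by
$$s(i)=(i,e)\quad(i\in[n]),\qquad s(a)=0\quad(a\notin[n]).$$

Let $\mathbf A=(A;\cdot,s)$. It can be constructed in polynomial time. Since $C\cdot A\subseteq C$, the pair $(C,A)$ is a blocker of the reduct $(A;\cdot)$.

### 4.2 Open locks

**Lemma 7.** If the lock is open, then $\mathbf A$ is primal.

*Proof.* By (F2) and (P1), every operation on $C$ is the restriction of a term operation of $\mathbf A$. Since $s(s(x))=0$ for all $x$, every constant with value in $C$ is a term operation.

Consider the pair of term operations
$$E(x)=(0\cdot x,\ (k-1)\cdot x)\in C^2.$$
For $x\in C$ it equals $(x+1\bmod k,\,0)$. For $x\notin C$ it equals $(\nu(x),\nu(x))$, and $\nu(x)\ne0$. So $E$ is injective.

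Every map $A^r\to C$ can therefore be written as $H(E(x_1),\dots,E(x_r))$ for some $H:C^{2r}\to C$. Hence *every operation on $A$ with values in $C$ is a term operation.*

By (P3) and induction on the generation of $L$, each $q\in L$ has a unary term $h_q$ with $h_q((i,e))=(i,q_i)$ for all $i$. Since the lock is open, there is a unary term $h$ with
$$h(s(i))=(i,\top)\quad\text{for all } i\in[n].$$

Now let $F:A^r\to A$ be arbitrary. Let $F_1(\bar x)$ be the index $i$ with $F(\bar x)\in A_i$. Choose $F_2(\bar x)\in C$ with $\lambda_i(F_2(\bar x))=F(\bar x)$. Both $F_1$ and $F_2$ take values in $C$, so they are term operations. By (P4),
$$F(\bar x)=h(s(F_1(\bar x)))\cdot F_2(\bar x).$$
So $F$ is a term operation. ∎

### 4.3 Shut locks

Let $P=Q_1\times\dots\times Q_n\subseteq A^n$. Identify $P$ with $Q^n$, so that $L\subseteq P$. Put
$$R=(A^n\setminus P)\cup L,\qquad \bar p=((1,p),\dots,(n,p)).$$

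The relation $R$ contains the blocker relation $A^n\setminus(A\setminus C)^n$. It contains all constant tuples, because $n\ge2$. By (L1), it does not contain $\bar p$.

**Lemma 8.** If the lock is shut and $x,y\in R\cup\{\bar p\}$, then $s(x)\in R$ and $x\cdot y\in R$.

*Proof.* Only values in $P$ need checking. If $s(x)\in P$, then $s(x)=((1,e),\dots,(n,e))\in L$.

Suppose $x\cdot y\in P$. A product with value in $Q_i$ arises only from (P3) or (P4), and its left factor lies in $Q_i$. For (P4), this uses $A_j\cap Q_i=\emptyset$ for $j\ne i$. Hence $x\in P$, and so $x\in L\cup\{\bar p\}$.

Since the lock is shut, (L2) shows that no $x_i$ equals $(i,\top)$. Thus (P3) is used at every coordinate. Consequently $y\in P$ and $x\cdot y=x\circ y$. By (L1), neither factor is $\bar p$. So $x,y\in L$, and $x\cdot y\in L$. ∎

**Proof of Theorem B.** Part 1 is Lemma 7.

For part 2, let $t$ be an expression built from variables, constants and the basic operations. Evaluate it in $\mathbf A^n$, giving every variable the value $\bar p$ and interpreting constants as constant tuples. By Lemma 8 and induction, the value lies in $R$ unless $t$ is a single variable. If $t$ defines an idempotent operation, the value is $\bar p\notin R$. So $t$ is a variable. ∎

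## 5. Proof of Theorem C

We first reduce to a single binary operation. Let $\mathbf A=(A;\cdot,s)$ have one binary and one unary operation. Let $K=\{0,\dots,\kappa-1\}$ with $\kappa\ge3$, and put $u*v=\max(u,v)+1\bmod\kappa$. Define $\mathbf G=(A\times K;\diamond)$ by
$$(a,u)\diamond(b,v)=\begin{cases}
(a\cdot b,\ u*v)&\text{if }(u,v)=(1,0),\\
(s(a),\ u*v)&\text{if }(u,v)=(2,0),\\
(a,\ u*v)&\text{otherwise.}\end{cases}$$

**Lemma 9.**

1. If $F$ is a term operation of $\mathbf A$ and $H$ is any operation on $K$ of the same arity, then the componentwise operation $F\times H$ is a term operation of $\mathbf G$.
2. Every idempotent term operation of $\mathbf G$ preserves $A\times\{0\}$ and acts there as an idempotent term operation of $\mathbf A$.

*Proof.* (1) By (F2), each operation $H$ on $K$ has a $\diamond$-term $T_H$ that acts as $H$ on second components. Write $T_u$ for such a unary term when $H$ is the constant $u$, and $T_-$ when $H(v)=v-1\bmod\kappa$.

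We have $(a,u)\diamond(b,\kappa-1)=(a,0)$ and $(a,0)\diamond(b,v)=(a,v+1\bmod\kappa)$. Therefore the term
$$J(x,y)=(x\diamond T_{\kappa-1}(x))\diamond T_-(y)$$
satisfies $J((a,u),(b,v))=(a,v)$. The term $x^{[u]}=J(x,T_u(x))$ thus replaces the second component of $x$ by $u$.

If $x$ and $y$ have first components $a$ and $b$, then $x^{[1]}\diamond y^{[0]}$ and $x^{[2]}\diamond x^{[0]}$ have first components $a\cdot b$ and $s(a)$. By induction, each term operation $F$ of $\mathbf A$ has a $\diamond$-term $V_F$ that acts as $F$ on first components. Then $J(V_F,T_H)$ defines $F\times H$.

(2) By induction, each $\diamond$-term $t$ has a term $t'$ of $\mathbf A$ and an element $u_t\in K$ such that
$$t((a_1,0),\dots,(a_r,0))=(t'(a_1,\dots,a_r),u_t)$$
for all $a_1,\dots,a_r$. If $t$ is idempotent, then $u_t=0$ and $t'$ is idempotent. ∎

**Proof of Theorem C.** (1) Some disjunct of $\mathcal M$ has a finite model of size $d\ge2$. Taking direct powers, it has a model of every size $d^j$. Apply Theorem B with this $d$, and form $\mathbf G$ with $\kappa=d^2$.

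If $w\in\Lambda$, choose models of that disjunct on $A$ and on $K$. Since $\mathbf A$ is primal, Lemma 9(1) shows that the operations of their product are term operations of $\mathbf G$. So $\mathbf G$ satisfies $\mathcal M$.

If $w\notin\Lambda$, suppose $\mathbf G$ satisfies $\mathcal M$. The witnessing operations are idempotent. By Lemma 9(2) and Theorem B, they restrict to projections on $A\times\{0\}$. This contradicts the nontriviality of $\mathcal M$.

Thus testing $\mathcal M$ is EXPTIME-hard. For strong conditions, Lemma 2 gives completeness.

(2) Each listed condition is idempotent, is nontrivial, and holds in the two-element primal algebra. So (1) gives hardness. The upper bounds come from Lemma 2 for the strong conditions, and from (F3) for cube terms and NU terms of unspecified arity.

(3) A primal algebra has idempotent term operations that are not projections. So the algebra of Theorem B is primal if and only if $w\in\Lambda$. Lemma 2 gives the upper bound. ∎

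## 6. Remarks

**The signature in C(3) is minimal.** By Rousseau's theorem [14], a nontrivial finite algebra with a single operation of arity at least two is primal if and only if it is simple, has no proper nonempty subuniverse, and has no nonidentity automorphism. This can be checked in polynomial time, because in the absence of proper subuniverses an automorphism is determined by the image of one element.

**Absorption.** Barto and Kazda remark that their algorithm extends to non-idempotent algebras at a higher cost. In Theorem B, every singleton absorbs the full idempotent reduct when $w\in\Lambda$, and none does when $w\notin\Lambda$. So the extended problem is EXPTIME-hard.

**What is not settled here.** Theorem A does not classify the linear conditions on idempotent inputs. In particular, it does not determine the complexity of minority terms or fully symmetric terms for those inputs.

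## References

1. L. Barto, A. Kazda, *Deciding absorption*, Internat. J. Algebra Comput. 26 (2016).
2. C. Bergman, D. Juedes, G. Slutzki, *Computational complexity of term-equivalence*, Internat. J. Algebra Comput. 9 (1999).
3. J. Berman, P. Idziak, P. Marković, R. McKenzie, M. Valeriote, R. Willard, *Varieties with few subalgebras of powers*, Trans. Amer. Math. Soc. 362 (2010).
4. A. Chandra, D. Kozen, L. Stockmeyer, *Alternation*, J. ACM 28 (1981).
5. R. Freese, J. B. Nation, M. Valeriote, *Testing for a semilattice term*, Order 36 (2019).
6. R. Freese, M. Valeriote, *On the complexity of some Maltsev conditions*, Internat. J. Algebra Comput. 19 (2009).
7. J. Horowitz, *Computational complexity of various Mal'cev conditions*, Internat. J. Algebra Comput. 23 (2013).
8. A. Kazda, M. Kompatscher, *Local–global property for G-invariant terms*, Internat. J. Algebra Comput. 32 (2022).
9. A. Kazda, J. Opršal, M. Valeriote, D. Zhuk, *Deciding the existence of minority terms*, Canad. Math. Bull. 63 (2020).
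10. A. Kazda, M. Valeriote, *Deciding some Maltsev conditions in finite idempotent algebras*, J. Symb. Log. 85 (2020).
11. A. Kazda, D. Zhuk, *Existence of cube terms in finite algebras*, Algebra Universalis 82 (2021).
12. P. Marković, M. Maróti, R. McKenzie, *Finitely related clones and algebras with cube terms*, Order 29 (2012).
13. M. Maróti, *The existence of a near-unanimity term in a finite algebra is decidable*, J. Symb. Log. 74 (2009).
14. G. Rousseau, *Completeness in finite algebras with a single operation*, Proc. Amer. Math. Soc. 18 (1967).
15. D. L. Webb, *Definition of Post's generalized negative and maximum in terms of one binary operation*, Amer. J. Math. 58 (1936).
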